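# Buffer sizes for fair long-term flow rates in large stochastic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how large the buffers of a fair queueing network must be for flow control to deliver weighted max-min fair rates. For window rules with threshold $n$, we prove a sample path bound that holds on every topology. With renewal primitives of finite variance it gives an error of the optimal order $1/n$, with a constant that may be exponential in the size of the network. This growth is unavoidable. For every large $n$, a Markovian line of at most $\frac12\log_2 n$ stations can deny a flow all but an arbitrarily small fraction of its fair rate. This happens under end-to-end windows, hop-by-hop windows and per-queue ingress discarding. However, an arbitrarily small random perturbation of the weights removes the dependence on size for window rules. Every flow then has expected error at most $C/n$, where $C$ depends only on local parameters. Per-queue ingress discarding is also fair uniformly in the size of the network if the speeds are perturbed as well.

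## 1. Introduction

Suppose that $F$ flows cross a network of single-server stations along fixed routes. Each station keeps one queue per flow and divides its effort according to flow weights $w_f$, by round robin or another form of fair queueing. Admitted customers are never dropped. Instead, arrivals of a flow are discarded at the ingress when its backlog reaches a threshold $n$. The scheme uses no knowledge of arrival or service rates, and its purpose is to give each flow its weighted max-min fair rate.

Musacchio and Walrand [12] studied such networks, with packet switches and service centers in mind. Suppose that the fluid model is absorbed, in a time proportional to its initial distance, by a set on which it has the target rates. They proved that the stochastic network then comes close to those rates for large $n$, and they checked the hypothesis for a $2\times2$ switch. Their argument gives no bound on $n$. A designer needs such a bound, and above all needs to know whether $n$ must grow with the network.

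We consider three ways of applying the threshold:

- The *end-to-end window* limits the total backlog of each flow to $n$.
- The *hop-by-hop window* limits each queue to $n$, by suspending the service or admission that feeds it.
- The *per-queue rule*, which is the rule of [12] without hysteresis, discards an arrival when some queue of its flow holds at least $n$ customers.

A single station shows what one can hope for. If arrivals are Poisson and service is exponential at the same rate, a fraction $1/(n+1)$ of the flow is lost. The question is whether a large network does much worse than this.

We give the following answers. Route lengths, the number of flows at a station, and the ratios between rates and between weights are bounded throughout. The size and topology of the network are arbitrary, and cycles are allowed.

- **An optimal order of convergence.** Under window rules the rates converge to the fair rates for all stationary ergodic primitives. For renewal primitives of finite variance the error is at most $C^F/n$ (Theorem 1 and Corollary 1). Service times at different stations may be dependent, a case left open in [12].
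- **Exponential buffers are necessary.** Given any weights and any large $n$, there is a line of at most $\frac12\log_2n$ stations in which one flow is starved under all three rules (Theorem 4).
- **Random weights remove the dependence on size.** If the weights are drawn independently, for instance uniformly from $[1,1+\varepsilon]$, the expected error under window rules is at most $C/n$ in every network (Theorem 2).
- **The per-queue rule.** It is fair on every topology when bottlenecks are unique. With random weights and speeds, the convergence is uniform over networks (Theorem 3).

Section 2 defines the model. Section 3 contains the upper bounds, and Section 4 proves the lower bound. Two proofs are deferred to the Appendix.

### 1.1. Proof outline

Write the departures from a queue as the fair rate times $t$, plus a deviation. We bound the increments of the deviation by a constant plus the increments of a slowly growing monotone function. A buffer absorbs the constant, and only the monotone part costs throughput. The proof of Theorem 1 repeats three steps in increasing order of the *level* $r_f/w_f$, where $r_f$ is the fair rate.

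(i) Upper bounds on the flows of lower level give flow $f$ a service guarantee at each of its stations.

(ii) The window turns these guarantees into a lower bound on every departure process of $f$, over every time interval.

(iii) At the bottleneck of $f$, the lower bounds for the other flows limit the long-term rate of $f$. A process that cannot fall quickly and has little long-term growth cannot rise quickly either. This gives the upper bound needed at the next level.

Each repetition costs a constant factor. The error of $f$ is therefore governed by the longest chain of nearby flows along which the level decreases. With random weights, a given chain of $h$ flows is ordered in this way with probability at most $C^h/h!$. The factorial outweighs both the number of chains and the cost of the induction.

### 1.2. Relation to prior work

The closest earlier theorem is due to Hahne [7, 8]. For slotted links with round robin and hop-by-hop windows, she proved that the rates approach the max-min fair rates as the windows grow. For saturated or nearly periodic sources, she showed that a finite window suffices. Her sufficient window is exponential in the number of distinct fair rates. The induction over levels is hers, and Parekh and Gallager [14] use a related induction for generalized processor sharing.

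Theorem 1 carries that induction to random service times, with the optimal order of error. To our knowledge, the starvation in Theorem 4 and the size-independent bounds in Theorems 2 and 3 have no earlier counterpart. The fluid method of [12] builds on Dai [6]. According to [12], its hypotheses are verified for a more general network in Musacchio's thesis.

It is known that the max-min allocation can be exponentially sensitive to its data; see Afek, Mansour and Ostfeld [1]. Ros-Giralt et al. [15] study how perturbations travel between bottlenecks. Theorem 4 shows that the ordinary noise of exponential servers excites this sensitivity, although every parameter is constant. Andrews and Slivkins [2] obtained oscillations of a different kind under TCP-like control.

Our fluctuation bounds combine the envelopes of Cruz [5] with the idea of truncated variation [9]. Lemma 4 is a path argument of the type used for max-plus systems and tandem queues with blocking [3, 11]. Perturbing the data to escape a worst case is the smoothed analysis of Spielman and Teng [17]. Nguyen and Onak [13] bounded dependency chains by counting monotone paths of independent random ranks. Our levels are dependent, and Lemma 5 supplies the estimate that replaces independence.

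### 1.3. Example network

Place stations $0,1,\dots,J$ in a line. For $j<J$, flow $j$ enters at station $j$, visits station $j+1$ and leaves. Flow $J$ visits only station $J$.

For this informal description take equal weights. At an interior station $j$, a customer of flow $j-1$ needs twice as much service as a customer of flow $j$. Station $j$ is the bottleneck of flow $j$, so that flow takes whatever flow $j-1$ leaves. A fluctuation in flow $j-1$ therefore reappears in flow $j$ with the opposite sign and twice the size. We choose the speeds so that round robin passes slow fluctuations along without building long queues.

Over a time of order $n$, the output of station $0$ fluctuates by about $\sqrt n$. After nearly $\frac12\log_2n$ doublings, the fluctuation is of order $n$. The spare capacity of station $J$ then comes in rare, long bursts. Flow $J$ cannot store enough customers between bursts to use it. Section 4 makes this argument rigorous.

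## 2. Preliminaries

Flow $f$ visits $L_f\ge1$ distinct stations, and its customers at the $j$th station form the class $(f,j)$. We regard the ingress of $f$ as an extra station with the single class $(f,0)$. A class inherits the weight, the fair rate and the level of its flow.

Each class $k$ has a stationary ergodic sequence of strictly positive times, with finite mean $m_k=1/\mu_k$ and counting process $S_k$. These are interarrival times for an ingress class and service times otherwise. No independence between classes is assumed. In particular, a customer may keep its size along its route. We say that the primitives are *renewal with variability $\sigma^2$* if each sequence is i.i.d. with squared coefficient of variation at most $\sigma^2$.

Two constants $\Delta,\kappa\ge1$ describe the network locally. Apart from the ingress, every route has at most $\Delta$ stations. Every station has at most $\Delta$ classes. All rates $\mu_k$ and all weights lie in $[1,\kappa]$.

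The network starts empty. Let $T_k(t)$ be the service time given to class $k$ by time $t$, and let $D_k(t)=S_k(T_k(t))$ count its departures. For an ingress class, $D_k$ counts admissions. The queue lengths are
$$Q_{(f,j)}=D_{(f,j-1)}-D_{(f,j)}.$$
These processes are right-continuous. For any process we write $X(s,t)=X(t)-X(s)$.

A *window rule* assigns to each flow a family of segments $[p,q]\subset\{1,\dots,L_f\}$ that covers its route. A segment is *full* when its queues hold $n$ customers in total. Class $(f,j)$ is *eligible* if no full segment begins at $j+1$ and, when $j\ge1$, its own queue is nonempty. The end-to-end window uses the single segment $[1,L_f]$, and the hop-by-hop window uses the singletons.

Under the *per-queue rule*, class $(f,0)$ is eligible when all queues of $f$ are below $n$. Any other class is eligible when its queue is nonempty.

Under every rule, an arrival is admitted if and only if its ingress class was eligible just before it. The backlog of a flow never exceeds $nL_f$.

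A station serves only the first customers of its eligible classes, and it works at total rate one whenever some class is eligible. As in [12], we assume that there is a constant $c$ such that, for classes $k,l$ at the same station,
$$
\frac{D_k(s,t)}{w_k}\ge\frac{D_l(s,t)}{w_l}-c\qquad\text{if $k$ is eligible throughout $[s,t]$.}\tag{1}
$$
Deficit round robin [16], with quantum $w_f$ and unit cost per customer, is an example with an absolute constant $c$.

### 2.1. Fair rates and depth

The weighted max-min fair rates $r_f$ are obtained by *filling* [4]. Raise a number $x$ from zero, and give each unfrozen flow the rate $w_fx$. The load of a station is the sum over its classes of rate times $m_k$. When a load reaches one, freeze all flows at that station. Ingress stations take part, so no flow exceeds its arrival rate.

The value of $x$ at which $f$ freezes is its level $\varphi_f=r_f/w_f$. It satisfies
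$$
1/(\Delta\kappa)\le\varphi_f\le\kappa.\tag{2}
$$

Let $C(i)$ be the set of classes at station $i$. The *slack* of $k\in C(i)$ is
$$
\gamma_k=1-\sum_{l\in C(i)}m_lw_l\min(\varphi_l,\varphi_k)\ge0.
$$
If $\gamma_k=0$, we call $i$ a *bottleneck* of the flow of $k$. This means that $i$ is fully loaded and that no flow at $i$ has a higher level. A feasible allocation is the fair one exactly when every flow has a bottleneck in this sense [4].

Two flows are *neighbors* if they share a station, and each flow is its own neighbor. A *descending chain* from $f$ is a sequence $f=g_0,g_1,\dots,g_h$ with strictly decreasing levels, in which consecutive flows have a common neighbor. The *depth* $h(f)$ is the largest such $h$. Thus $h(f)\le F-1$.

The quantity to be bounded is
$$
e_f(n)=\limsup_{t\to\infty}\left|\frac{D_{(f,L_f)}(t)}t-r_f\right|,
$$
which is almost surely at most $\kappa$.

### 2.2. Fluctuation bounds

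Put
$$Z_k(t)=S_k(t)-\mu_kt,\qquad U_k(t)=D_k(t)-r_kt.$$
The *rate* of a nondecreasing function $A$ is $\limsup_{t\to\infty} A(t)/t$. We write $X\in\mathcal U(\beta,v)$ if there is a nondecreasing $A$ of rate at most $v$ such that
$$
X(s,t)\le\beta+A(s,t)\qquad\text{for all }0\le s\le t.
$$
Both parameters add when processes are added. They are preserved by a nondecreasing time change with $T(t)\le t$.

**Lemma 1.**

(a) *For every $v>0$ there is a constant $b$ such that $\pm Z_k\in\mathcal U(b,v)$ almost surely, for all classes $k$.*

(b) *If the primitives are renewal with variability $\sigma^2$, this holds for every $b\ge2$ with $v=4\kappa\sigma^2/b$.*

The proof is in the Appendix. The next lemma is step (iii) of the outline.

**Lemma 2.** *If $-X\in\mathcal U(\beta,v)$ and $\limsup_{t\to\infty} X(t)/t\le v'$, where $v'\ge0$, then $X\in\mathcal U(\beta,v+v')$.*

*Proof.* Let $A$ be the function associated with $-X$, and put $Y=X+A$. Then $Y(s,t)\ge-\beta$ for all $s\le t$. Hence $Y^*(t)=\sup_{u\le t}Y(u)$ satisfies $Y^*-\beta\le Y\le Y^*$. It follows that $Y^*$ has rate at most $v+v'$, and that
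$$X(s,t)\le Y(s,t)\le\beta+Y^*(s,t).\qquad\square$$

## 3. Sample path analysis

Put $b_0=2+c\kappa$. We fix $b\ge b_0$, $v\ge0$ and a sample path on which
$$
\pm Z_k\in\mathcal U(b,v)\qquad\text{for all classes }k.\tag{3}
$$
We abbreviate $X\in\mathcal U(Kb,Kv)$ to $X\preceq K$.

Class $k$ has the *guarantee* $(\rho,G)$ if there is a nondecreasing $A_k$ of rate at most $Gv$ such that
$$
D_k(s,t)\ge\rho(t-s)-Gb-A_k(s,t)
$$
whenever $k$ is eligible throughout $[s,t]$.

### 3.1. Service at one station

We first show that a class is guaranteed its fair rate once the classes of lower level are under control.

**Lemma 3.** *Let $k\in C(i)$ and $K\ge1$. Suppose that $U_l\preceq K$ for every $l\in C(i)$ with $\varphi_l<\varphi_k$. Then $k$ has the guarantee*
$$\left(r_k+\frac{\gamma_k}{\Delta\kappa},\ 3\kappa\Delta K\right).$$

*Proof.* An ingress class has the guarantee $(\mu_k,1)$, and $\mu_k-r_k=\mu_k\gamma_k\ge\gamma_k$. So let $i$ be a service station. Put
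$$H=\{l\in C(i):\varphi_l\ge\varphi_k\},\qquad \Sigma=\sum_{l\in H}m_lw_l.$$
If $k$ is eligible throughout $[s,t]$, the station is busy, and so
$$
\sum_{l\in C(i)}m_lD_l(s,t)=t-s+\sum_{l\in C(i)}m_l(Z_l\circ T_l)(s,t).
$$
Bound the terms with $l\in H$ by (1), and use $1-\sum_{l\notin H}m_lr_l=\gamma_k+\varphi_k\Sigma$. This gives
$$
D_k(s,t)\ge\Big(r_k+\frac{w_k\gamma_k}{\Sigma}\Big)(t-s)-cw_k+\frac{w_k}{\Sigma}\Big[\sum_{l\in C(i)}m_l(Z_l\circ T_l)(s,t)-\sum_{l\notin H}m_lU_l(s,t)\Big].
$$
Here $w_k/\Sigma\ge1/(\Delta\kappa)$, $cw_k\le b$ and $w_km_l/\Sigma\le m_l/m_k\le\kappa$. The guarantee follows with $G=1+\kappa\Delta+\kappa\Delta K\le3\kappa\Delta K$. $\square$

### 3.2. Service along a route

We now combine the guarantees of successive classes. The flow index is suppressed.

**Lemma 4.** *Let classes $0,\dots,L$ be an initial part of a route, each with the guarantee $(\rho,G)$, where $G>0$. Let $y\ge(L+1)Gb$, and fix a family of segments of $\{1,\dots,L\}$. Suppose that, at every time in $[s,t]$, each ineligible class $j\le L$ satisfies one of the following:*

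- *$j\ge1$ and $Q_j=0$;*
- *some segment $[j+1,q]$ of the family holds at least $y$ customers.*

*Then, with $A=A_0+\dots+A_L$,*
$$
D_j(s,t)\ge\rho(t-s)-(L+1)Gb-A(s,t)\tag{4}
$$
*holds for $j=L$. It holds for every $j$ if no segment of the family has more than $y$ customers at time $s$.*

*Proof.* Assume $s<t$, and put $P_j=Q_1(s)+\dots+Q_j(s)$. Form a directed graph on $\{0,\dots,L\}$. For each $j\ge1$ it has a backward arc $j\to j-1$ of weight $P_j-P_{j-1}$. For each segment $[j+1,q]$ it has a forward arc $j\to q$ of weight $y+P_j-P_q$. Every cycle uses a forward arc, and the terms $P_j$ cancel around it. Hence every cycle has weight at least $y$.

If $j$ is ineligible just before a time $u\in(s,t]$, the hypothesis provides an arc $j\to j'$ with
$$
D_j(s,u-)\ge D_{j'}(s,u-)+\operatorname{weight}(j\to j').\tag{5}
$$
For a fixed $u$, arcs satisfying (5) cannot form a cycle, since adding the inequalities would give $0\ge y$.

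We construct a walk backward in time, starting from $(j_0,t_0)=(j,t)$. Let $t_{p+1}$ be the smallest $u\in[s,t_p]$ such that $j_p$ is eligible throughout $[u,t_p)$. If $t_{p+1}=s$, stop. Otherwise choose an arc $j_p\to j_{p+1}$ satisfying (5) at $u=t_{p+1}$. The queues jump finitely often in $[s,t]$, and the walk cannot cycle at a fixed time. It therefore stops.

Apply the guarantees on the intervals $[t_{p+1},t_p)$, and apply (5) between them. We obtain
$$
D_j(s,t)\ge\rho(t-s)-A(s,t)+(\text{weight of the walk})-Gb\cdot(\text{number of visits}).
$$
Remove simple cycles from the walk until a simple path remains. Each removed cycle has weight at least $y$ and accounts for at most $L+1$ visits, so its net contribution is nonnegative.

The remaining path makes at most $L+1$ visits. If it starts at $L$, its weight is nonnegative by cancellation, because $P_L$ is the largest of the $P_j$. Under the last hypothesis of the lemma, every arc has nonnegative weight. This proves (4) in both cases. $\square$

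### 3.3. Convergence of long-term rates

Put $\Gamma=18\kappa^2\Delta^3$.

**Theorem 1.** *Consider a window rule and a sample path satisfying (3). If $h(f)\le h$ and $n\ge\Gamma^{h+1}b$, then $\pm U_k\preceq\Gamma^{h+1}$ for every class $k$ of $f$. In particular,*
$$e_f(n)\le\Gamma^{h+1}v.$$

*Proof.* We use induction on $h$. Put $K=\Gamma^h$ and $K_1=6\kappa\Delta^2K$.

Let $g$ be a neighbor of $f$ with $\varphi_g\le\varphi_f$, possibly $f$ itself. Any neighbor of $g$ with level below $\varphi_g$ can follow $f$ in a descending chain, so its depth is at most $h-1$. If $h=0$, there is no such flow. Otherwise its classes satisfy $U_l\preceq K$ by the induction hypothesis.

By Lemma 3, every class of $g$ has the guarantee $(r_g,3\kappa\Delta K)$. Since $n\ge K_1b$, Lemma 4 applies with $y=n$ and gives
$$
-U_l\preceq K_1\qquad\text{for every class $l$ of $g$.}\tag{6}
$$

Now let $i$ be a bottleneck of $f$, and let $k$ be the class of $f$ there. If $i$ is the ingress, then $U_k\le Z_k$. Otherwise (6) holds for all $l\in C(i)$, and $\sum_{l\in C(i)}m_lr_l=1$ implies
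$$
\sum_{l\in C(i)}m_lU_l(t)\le\sum_{l\in C(i)}m_lZ_l(T_l(t)).
$$
In either case,
$$
\limsup_{t\to\infty}U_k(t)/t\le\kappa\Delta(1+K_1)v\le2\kappa\Delta K_1v.\tag{7}
$$
The backlog is bounded, so (7) holds for every class of $f$. By Lemma 2, each of these classes satisfies $U_k\preceq3\kappa\Delta K_1=\Gamma^{h+1}$. Together with (6) for $g=f$, this completes the induction. $\square$

**Corollary 1.** *Under a window rule, $e_f(n)\to0$ almost surely for every flow of every network. If the primitives are renewal with variability $\sigma^2$, then almost surely, for all $n\ge1$,*
$$
e_f(n)\le\kappa(b_0+4\sigma^2)\,\frac{\Gamma^{2h(f)+2}}n.\tag{8}
$$

*Proof.* The first assertion follows from Lemma 1(a). For the second, put $b=n\Gamma^{-h(f)-1}$. If $b\ge b_0$, use Lemma 1(b) and Theorem 1. If $b<b_0$, the right side of (8) exceeds $\kappa$. $\square$

No uniqueness of bottlenecks is needed. If the $Z_k$ are bounded, one may take $v=0$, and a finite window gives exactly fair rates, as in [8].

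### 3.4. Random weights

We next show that a random choice of weights makes the depth small. The routes and rates are fixed first. The weights are then drawn independently from densities on $[1,\kappa]$ that are bounded by $1/\varepsilon$.

**Lemma 5.** *With $\lambda=2\Delta^6\kappa^4/\varepsilon$, every flow satisfies*
$$\mathrm P(h(f)\ge h)\le\lambda^h/h!\qquad\text{for all }h\ge0.$$

*Proof.* Fix distinct flows $f_1,\dots,f_h$, and condition on the weights of all other flows. Let $\mathcal N_p$ be the network with $f_{p+1},\dots,f_h$ deleted. Let $\psi_p$ be the level of $f_p$ in $\mathcal N_p$. It depends only on $w_{f_1},\dots,w_{f_p}$.

Suppose that $\varphi_{f_1}<\dots<\varphi_{f_h}$. In the full network, no station used by $f_{p+1},\dots,f_h$ reaches load one at a level $x\le\varphi_{f_p}$. Deleting these flows therefore does not change the filling of the others up to that level. Hence $\psi_p=\varphi_{f_p}$ for every $p$, and $\psi_1<\dots<\psi_h$.

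We bound the conditional density of $\psi_p$ given $w_{f_1},\dots,w_{f_{p-1}}$. Until $f_p$ freezes in $\mathcal N_p$, none of its stations is fully loaded, so the other flows fill as they do in $\mathcal N_{p-1}$. Let $\Lambda_k(x)$ be the load in $\mathcal N_{p-1}$, at level $x$, of the station of class $k$. Put
$$
R(x)=\min_{k\text{ a class of }f_p}\mu_k\big(1-\Lambda_k(x)\big).
$$
The function $R$ does not depend on $w_{f_p}$ and has Lipschitz constant at most $\Delta\kappa^2$. Moreover $w_{f_p}\psi_p=R(\psi_p)$.

If two values $w,w'$ of this weight produce levels $x,x'$, then $|w-w'|\,x\le(\Delta\kappa^2+\kappa)|x-x'|$. By (2),
$$
|w-w'|\le2\Delta^2\kappa^3|x-x'|.
$$
Thus $\psi_p$ has a conditional density bounded by $2\Delta^2\kappa^3/\varepsilon$. The increasing sequences in $[0,\kappa]^h$ have volume $\kappa^h/h!$, so
$$
\mathrm P(\varphi_{f_1}<\dots<\varphi_{f_h})\le\frac{(2\Delta^2\kappa^4/\varepsilon)^h}{h!}.
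$$

A flow has at most $\Delta^2$ neighbors. There are therefore at most $\Delta^{4h}$ candidates for a descending chain of length $h$ from $f$, and a union bound finishes the proof. $\square$

**Theorem 2.** *There is a constant $C=C(\Delta,\kappa,c,\sigma,\varepsilon)$ with the following property. Take any network whose primitives are renewal with variability $\sigma^2$, draw the weights as above, and use any window rule. Then*
$$
\mathrm E\,e_f(n)\le C/n\qquad\text{for every flow $f$ and every $n\ge1$.}
$$
*Moreover, with probability tending to one as $F\to\infty$, uniformly over networks,*
$$
\max_fe_f(n)\le F^{C/\log\log F}/n\qquad\text{for all }n\ge1.
$$

*Proof.* Lemma 5 gives $\mathrm E\,\Gamma^{2h(f)}\le\exp(\lambda\Gamma^2)$, and the first assertion follows from (8).

For the second, take $h=\lceil2\log F/\log\log F\rceil$. Then $F\lambda^h/h!\to0$, so with probability tending to one every depth is below $h$. Apply (8) again. $\square$

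The error here is measured from the fair rates for the weights actually drawn. These need not be close to the fair rates for equal weights, but they satisfy almost the same fairness condition. For weights in $[1,1+\varepsilon]$, each flow either receives its whole arrival rate or crosses a fully loaded station where no flow has more than $1+\varepsilon$ times its rate.

### 3.5. The per-queue rule

Under the rule of [12], a queue may exceed its threshold, and Lemma 4 controls only the last class of a route. A gap between the bottleneck and the other stations lets us recover the remaining classes.

For $0<\gamma\le1$, call $f$ *$\gamma$-separated* if every flow on a descending chain from $f$, including $f$, has exactly one class with slack below $\gamma$.

**Theorem 3.** *Consider the per-queue rule.*

(a) *Theorem 1 and the bound (8) hold for every $\gamma$-separated flow, with $\Gamma$ replaced by $\Gamma_\gamma=C(\Delta,\kappa)\gamma^{-\Delta}$. In particular, if every flow has a unique bottleneck, then $e_f(n)\to0$ almost surely for all $f$.*

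(b) *Take primitives that are renewal with variability $\sigma^2$, and draw the weights as in Section 3.4. Divide all times at station $i$ by a speed factor $\xi_i$, for every station including the ingress stations. Suppose that the $\xi_i$ are independent of each other and of everything else, have densities on $[1,\kappa]$ bounded by $1/\varepsilon$, and keep all rates in $[1,\kappa]$. Then $\mathrm E\,e_f(n)\to0$ uniformly over all flows of all networks with the given $\Delta,\kappa,c,\sigma,\varepsilon$.*

The proof is in the Appendix.

## 4. Analysis of the line example

We return to the network of Section 1.3. Fix $\kappa_0\ge1$, the constant $c$ in (1), and arbitrary weights $w_0,w_1,\ldots\in[1,\kappa_0]$. In this section $C$ denotes constants depending only on $\kappa_0$ and $c$. We choose a large constant $K$, and then take $n$ large.

Choose $J$ so that $\delta=2^{-J}$ lies in $[K/\sqrt n,\,2K/\sqrt n)$. Define
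$$
\ell_0=1,\qquad \ell_j=\ell_{j-1}+(2^j-1)\delta\quad(1\le j\le J),
$$
$$
x_0=1,\qquad x_j=3\ell_j-2x_{j-1}\quad(1\le j<J).
$$
Then $\ell_J\le3$, and
$$
\ell_0=\ell_1-\delta,\qquad 3\ell_j-2\ell_{j-1}=\ell_{j+1}-\delta\quad(1\le j<J).\tag{9}
$$
By induction, $\ell_j\le x_j\le\ell_{j+1}-\delta$. Put $\ell^*=x_{J-1}+K^{-2}$, so that $\ell^*\le4$.

All primitives are independent and exponential. Flow $j<J$ has arrival rate $4w_j$, and flow $J$ has arrival rate $K^2$. The service rates are as follows.

| Station $j$ | Rate for flow $j$ | Rate for flow $j-1$ |
|---|---|---|
| $j=0$ | $w_0$ | none |
| $1\le j<J$ | $3\ell_jw_j$ | $\frac32\ell_jw_{j-1}$ |
| $j=J$ | $8K^4$ | $\ell^*w_{J-1}$ |

Give flow $j<J$ the rate $w_jx_j$, and give flow $J$ the rate $K^2$. Each station $j<J$ then has load one, and flow $j$ has the highest level there. Station $J$ has load
$$1-\frac1{K^2\ell^*}+\frac1{8K^2}<1.$$
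These are therefore the fair rates, and every flow has a unique bottleneck. In particular $r_J=K^2$, so flow $J$ should lose nothing.

Use any window rule or the per-queue rule. For a flow $j<J$ we need only four facts:

- Its backlog is at most $2n$.
- Arrivals are admitted when its backlog is below $n$.
- Its first class is eligible when the first queue is nonempty and the second is below $n$.
- Its second class is eligible when the second queue is nonempty.

We assume that the discipline is *nonanticipating*, meaning that it does not see future arrivals or unfinished service requirements. In the natural filtration $(\mathcal F_t)$, the departures of a service class then have intensity $\mu_k\dot T_k$, and no two classes have simultaneous departures.

For $j<J$, put
$$N_j=D_{(j,1)}/w_j,\qquad N_j'=D_{(j,2)}/w_j,\qquad q_j=N_j-N_j'.$$
Let $B_j$ be the cumulative busy time of station $j$. The identities
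$$
N_0=B_0+M_0,\qquad N_j+2N'_{j-1}=3\ell_jB_j+M_j\quad(1\le j<J),\qquad N'_{J-1}=\ell^*T_{(J-1,2)}+M_J\tag{10}
$$
define orthogonal martingales $M_0,\dots,M_J$. Their jumps are at most $2$, and their jump intensities are at most $C$.

Let $O_j(s,t)$ be one plus the sum of the oscillations on $[s,t]$ of those $M_i$ with $|i-j|\le1$. Finally, put $q=q_{J-1}$ and $\tau=n/(40\kappa_0)$.

The next lemma says that flow control does not interrupt the doubling of fluctuations.

**Lemma 6.** *For every $t_0\ge n^2$ there is an event $\mathcal G$, with $\mathrm P(\mathcal G^c)=o(n^{-2})$ uniformly in $t_0$, on which the following hold for $I=[t_0-n,t_0+n]$.*

(i) *For $j\le J-2$, class $(j,1)$ is eligible throughout $I$. For $t\in I$ we have $q_j(t)\le R_j(t)$, where $R_j(t)$ is a random variable with $\mathrm E R_j(t)^2\le C\delta^{-2}$.*

(ii) *For $s\le t$ in $I$, both $N_{J-1}(s,t)$ and $N'_{J-1}(s,t)$ are at most $5(t-s)+Cn^{0.7}$.*

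(iii) *If $q(t_0)\le10\tau$, then class $(J-1,1)$ is eligible throughout $[t_0,t_0+\tau]$.*

*Proof.* By (1) and (10), a class at station $j<J$ that is eligible throughout $[s,t]$ has at least $\ell_j(t-s)-C(1+|M_j(s,t)|)$ departures there, after division by its weight.

Suppose that $1\le j<J$ and that $(j-1,1)$ is eligible throughout $[s,t]$. Split the interval at the last time at which $q_{j-1}$ vanishes, if there is one. This gives
$$N'_{j-1}(s,t)\ge\ell_{j-1}(t-s)-CO_j(s,t).$$
By (9) and (10),
$$
N_j(s,t)\le(\ell_{j+1}-\delta)(t-s)+CO_j(s,t).\tag{11}
$$
For $j=0$, (11) holds without any condition. If in addition $j\le J-2$ and $q_j>0$ throughout $[s,t]$, the service bound at station $j+1$ gives
$$
q_j(t)\le q_j(s)-\delta(t-s)+CO_j(s,t).\tag{12}
$$

Let $\mathcal G$ be the event that
$$
|M(s,t)|\le n^{-0.6}(t-s)+n^{0.7}\qquad\text{for }t_0-n^2\le s\le t\le t_0+n,
$$
where $M$ ranges over the $M_j$ and the centered arrival processes of flows $0,\dots,J-1$. For $|\theta|\le1$, the process $\exp(\theta M(t)-C\theta^2t)$ is a supermartingale. Take $\theta=\pm n^{-0.6}/C$, apply the maximal inequality from each integer time, and sum. This gives $\mathrm P(\mathcal G^c)\le n^3\exp(-n^{0.1}/C)$.

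On $\mathcal G$, the terms $CO_j(s,t)$ in (11) and (12) are at most $\delta(t-s)/2+Cn^{0.7}$. We record one consequence. Suppose that (11) holds on all subintervals of $[s,t]$, and that the second queue of flow $j$ stays below $n/2$ there. Whenever the first queue is below $n/2$, all arrivals are admitted. Since $4-\ell_{j+1}\ge1$, considering the last time the first queue was at least $n/2$ gives
$$
Q_{(j,1)}(t)\ge\min\{n/2,\,(t-s)/2\}-Cn^{0.7}.\tag{13}
$$

Put $s_j=t_0-n^2+jn^{1.6}$. We show by induction on $j\le J-2$ that, on $\mathcal G$, class $(j,1)$ is eligible throughout $[s_{j+1},t_0+n]$. The induction hypothesis makes (11) and (12) available from time $s_j$.

Since $q_j\le2n$, (12) forces $q_j$ to vanish within a further time $Cn/\delta\le Cn^{1.5}$. From then on, (12) applied from the start of the current busy period gives $q_j\le Cn^{0.7}$. By (13), the first queue is nonempty from at most $n$ time units later. This completes the induction.

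Since $s_J<t_0-n$, the eligibility in (i) follows. The same use of (12) gives
$$
q_j(t)\le R_j(t):=\sup_{0\le s\le t}\big[CO_j(s,t)-\delta(t-s)\big]\qquad(t\in I).
$$

The Burkholder–Rosenthal inequality gives $\mathrm E\,O_j(s,t)^6\le C(1+t-s)^3$. The range $t-s\le\delta^{-2}$ therefore contributes at most $C\delta^{-2}$ to $\mathrm ER_j(t)^2$. On the range $2^p\le\delta^2(t-s)\le2^{p+1}$, use $((Y-z)^+)^2\le Y^6/z^4$ with $z=2^p/\delta$. This range contributes at most $C2^{-p}\delta^{-2}$. Summing over $p\ge0$ proves (i).

Assertion (ii) follows from (11) with $j=J-1$ and from the last identity in (10).

If $q(t_0)\le10\tau$, then (ii) gives $q\le16\tau$ on $[t_0-\tau,t_0+\tau]$. The second queue of flow $J-1$ is then at most $0.4n$ there. Applying (13) with $s=t_0-\tau$ proves (iii). $\square$

We can now prove the lower bound.

**Theorem 4.** *For every $\eta>0$, $\kappa_0\ge1$ and $c$, there are constants $\kappa$ and $n_0$ with the following property. For every $n\ge n_0$ and every sequence of weights in $[1,\kappa_0]$, there is a line network with*

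- *at most $\frac12\log_2n$ service stations and $\Delta=2$,*
- *independent exponential primitives with rates in $[1,\kappa]$, and*
- *a flow $J$ whose fair rate $r_J$ equals its arrival rate,*

*such that*
$$
\limsup_{t\to\infty}\frac{\mathrm E\,D_{(J,1)}(t)}t\le\eta\,r_J.
$$
*This holds for every window rule and for the per-queue rule, with threshold $n$, and for every nonanticipating discipline satisfying (1).*

*Proof.* Take the network above. For $K\ge2$ it has $J+1\le\frac12\log_2n$ stations, and its rates are bounded in terms of $K$ and $\kappa_0$. Put $\zeta=n/K$. Fix $t_0\ge n^2$, and let $t_1=t_0+\tau$.

*Step 1: the amplified noise.* Work on $\mathcal G\cap\{q(t_0)\le10\tau\}$. By Lemma 6, stations $0,\dots,J-1$ are busy throughout $[t_0,t_1]$. Put $u_j=N_j(t_0,t_1)-x_j\tau$. Then (10) gives
$$
u_0=M_0(t_0,t_1),\qquad u_j=-2u_{j-1}+M_j(t_0,t_1)+2q_{j-1}(t_0,t_1).
$$
Solve this recursion, and use $N'_{J-1}(t_0,t_1)\le\ell^*\tau+M_J(t_0,t_1)$ and $q\ge0$. We obtain
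$$
q(t_1)\ge(q(t_0)+X)^+-R,\tag{14}
$$
where
$$
X=\sum_{j=0}^{J-1}(-2)^{J-1-j}M_j(t_0,t_1),
$$
$$
R=\sum_{j=0}^{J-2}2^{J-1-j}\big(R_j(t_0)+R_j(t_1)\big)+\frac{\tau}{K^2}+|M_J(t_0,t_1)|.
$$
These variables are defined on the whole probability space. Since $2^J/\delta=\delta^{-2}\le n/K^2$, Lemma 6 gives $\mathrm ER\le Cn/K^2$.

Given $\mathcal F_{t_0}$, the variable $X$ has mean zero. Its conditional fourth moment is at most $C(2^J\sqrt\tau)^4\le C\zeta^4$.

Let $\mathcal G_0=\{\mathrm P(\mathcal G\mid\mathcal F_{t_0})\ge1/2\}$, so that $\mathrm P(\mathcal G_0^c)\le2\mathrm P(\mathcal G^c)$. Station $0$ is busy throughout $[t_0,t_1]$ on $\mathcal G$. By orthogonality, on $\mathcal G_0$,
$$
\mathrm E[X^2\mid\mathcal F_{t_0}]\ge\frac{4^{J-1}}{w_0}\,\mathrm E[B_0(t_0,t_1)\mid\mathcal F_{t_0}]\ge\zeta^2/C.
$$
Hölder's inequality gives $\mathrm E|X|\ge(\mathrm EX^2)^{3/2}/(\mathrm EX^4)^{1/2}$, also conditionally. Hence there is $a\in(0,1)$, depending only on $\kappa_0$ and $c$, such that $\mathrm E[X^-\mid\mathcal F_{t_0}]\ge2a\zeta$ on $\mathcal G_0$. It follows that
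$$
\mathrm E[(q(t_0)+X)^-\mid\mathcal F_{t_0}]\ge a\zeta\qquad\text{on }\mathcal G_0\cap\{q(t_0)\le a\zeta\}.\tag{15}
$$

*Step 2: the competing queue is rarely short.* For real $z$, let
$$V(z)=\frac{((\tau-z)^+)^2}{2\tau}.$$
On $[0,\infty)$ this function is nonincreasing, $1$-Lipschitz and at most $\tau$. Its derivative is $1/\tau$-Lipschitz on $\mathbb R$, and $0\le V(z^+)\le V(z)-z^-$.

On $\mathcal G\cap\{q(t_0)>10\tau\}$, Lemma 6(ii) gives $V(q(t_1))=0$. Together with (14), this shows that everywhere
$$
V(q(t_1))\le\mathbf 1_{\{q(t_0)\le10\tau\}}\big[V(q(t_0)+X)-(q(t_0)+X)^-\big]+R+\tau\mathbf 1_{\mathcal G^c}.
$$
Taylor's formula gives
$$\mathrm E[V(q(t_0)+X)\mid\mathcal F_{t_0}]\le V(q(t_0))+C\zeta^2/\tau.$$
For large $K$ we have $a\zeta\le10\tau$. Taking expectations and using (15), we obtain
$$
\mathrm EV(q(t_0+\tau))-\mathrm EV(q(t_0))\le-a\zeta\,\mathrm P(q(t_0)\le a\zeta)+Cn/K^2.
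$$
Integrate over $t_0\in[n^2,t]$. The integral of the left side stays bounded as $t\to\infty$. Therefore
$$
\limsup_{t\to\infty}\frac1t\int_0^t\mathrm P(q(u)\le a\zeta)\,du\le\frac CK.\tag{16}
$$

*Step 3: the last flow starves.* Put $\tau'=a\zeta/6$. On $\mathcal G\cap\{q(t_0)>a\zeta\}$, Lemma 6(ii) shows that $q>0$ throughout $[t_0,t_0+\tau']$. By (1) and Lemma 6(ii), flow $J$ has at most $C\tau'$ departures in this interval. Its queue holds at most $n$ customers, so it has at most $n+C\tau'\le CK\tau'$ admissions.

In all other cases, bound the admissions by the arrivals. These are Poisson with mean $K^2\tau'$ and are independent of $\mathcal F_{t_0}$. By the Cauchy–Schwarz inequality, the contribution of $\mathcal G^c$ tends to zero. Hence
$$
\mathrm E\,D_{(J,0)}(t_0,t_0+\tau')\le CK\tau'+K^2\tau'\,\mathrm P(q(t_0)\le a\zeta).
$$
Average over $t_0$ and use (16). The long-term expected admission rate is at most $CK=(C/K)\,r_J$. Departures do not exceed admissions, so choosing $K\ge C/\eta$ proves the theorem. $\square$

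The weights in Theorem 4 are arbitrary, but the rates are chosen after them. In Theorem 2 the order is reversed. Thus no deterministic choice of bounded weights, made without knowledge of the rates, can replace the random choice.

## 5. Conclusion

Among networks with at most $d$ stations and bounded local parameters, the worst-case window needed for approximate fairness is exponential in $d$. Corollary 1 shows that such a window suffices, because $F\le\Delta d$. Theorem 4 gives starvation for every threshold between a constant and $4^d$. Once the weights are slightly randomized, a window of order $1/\eta$ gives expected error $\eta$ in a network of any size.

The constant in Theorem 2 is very large as a function of $\Delta$, $\kappa$ and $1/\varepsilon$, and we have not determined its true order. For the per-queue rule, our upper bounds do not cover tied bottlenecks or hysteresis.

## Appendix

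*Proof of Lemma 1.* Fix a class, and let $t_i$ be the $i$th jump time of $S$. Then $W_i=Z(t_i)=i-\mu t_i$ is a sum of stationary ergodic centered variables. The linear interpolation of the points $(t_i,W_i)$ exceeds $Z$ by an amount in $[0,1]$.

Suppose that a sequence $G_i$ satisfies $|W_i-G_i|\le a$, and that its absolute increments have long-run average at most $u$. Interpolate the points $(t_i,G_i)$ linearly, and let $A$ be the total variation of the result. This shows that $\pm Z\in\mathcal U(2a+1,\mu u)$. It remains to construct $G$.

(a) Put $\overline W_i=p^{-1}(W_i+\dots+W_{i+p-1})$. The sequence $Y_i=W_i-\overline W_i$ is stationary, ergodic and integrable. Let $G_i$ be $W_i$ minus the truncation of $Y_i$ to $[-a,a]$. By the ergodic theorem, we may take
$$u=\mathrm E|W_p|/p+2\,\mathrm E(|Y_0|-a)^+.$$
This is arbitrarily small if first $p$ and then $a$ are chosen large.

(b) Put $a=(b-1)/2\ge b/4$. If the variance is zero, take $G=0$. Otherwise cut the random walk $W$ into blocks, ending a block when the walk has moved by more than $a$ from its value at the start of the block. Let $G_i$ be the value of $W$ at the latest block end not exceeding $i$, with $G_i=0$ before the first.

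The first block length $\nu$ has finite mean, and Wald's second identity gives
$$
\mathrm E|W_\nu|\le\mathrm EW_\nu^2/a\le\sigma^2\,\mathrm E\nu/a.
$$
By the strong law of large numbers, we may take $u=\sigma^2/a$. $\square$

The proof of Theorem 3 uses one more elementary fact.

**Lemma 7.** *Let $Q$ be a bounded step function. Let times $0=\sigma_0<\sigma_1<\cdots$ divide $[0,\infty)$ into finitely or infinitely many cycles, with $Q(\sigma_1)=Q(\sigma_2)=\cdots$. Let $A$ be nondecreasing with rate at most $u$. Suppose that, for every $i$ and every finite $t\in[\sigma_i,\sigma_{i+1}]$, either the upward or the downward variation of $Q$ on $(\sigma_i,t]$ is at most $\beta+A(\sigma_i,t)$. Then $\pm Q\in\mathcal U(4\beta,2u)$.*

*Proof.* The total variation $V$ of $Q$ satisfies
$$V(\sigma_i,t)\le2\beta+2A(\sigma_i,t)+|Q(\sigma_i,t)|.$$
The last term is bounded, and it vanishes at the end of every cycle after the first. Define $A'$ cycle by cycle through $A'(\sigma_i,t)=(V(\sigma_i,t)-2\beta)^+$. Then $A'$ is nondecreasing and has rate at most $2u$.

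Within one cycle, $|Q(s,t)|\le2\beta+A'(s,t)$. If $s$ and $t$ lie in different cycles, the complete cycles between them do not change $Q$. Applying the last bound twice proves the lemma. $\square$

*Proof of Theorem 3(a).* Here $C$ depends only on $\Delta$ and $\kappa$. We repeat the induction of Theorem 1 with $K=\Gamma_\gamma^h$. Every flow that can follow $f$ in a descending chain is again $\gamma$-separated, so the induction hypothesis applies to it.

When an ingress is ineligible, its flow has backlog at least $n$. Lemma 4, with the whole route as the only segment, therefore gives (6) for the last class of each neighbor $g$ with $\varphi_g\le\varphi_f$. Backlogs are bounded, so this suffices for (7). Lemma 2 then gives $\pm U_L\preceq CK$ for the last class $L$ of $f$.

Let $j^*$ be the bottleneck class of $f$, and put $\gamma'=\gamma/(\Delta\kappa)$. By Lemma 3, every other class of $f$ has the guarantee $(r_f+\gamma',CK)$.

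We move backward along the route. Suppose that $j\ge1$ and $\pm U_j\preceq K'$, where $K'$ is at least every constant obtained so far. We show that
$$
\pm Q_j\preceq CK'/\gamma.\tag{17}
$$
Since $U_{j-1}=U_j+Q_j$, at most $\Delta$ such steps complete the induction. Each requirement on $n$ below follows from $n\ge\Gamma_\gamma Kb$, provided the constant in $\Gamma_\gamma$ is large enough.

*Case $j\ne j^*$.* If $Q_j>0$ throughout $[s,t]$, compare the guarantee with the upper bound on $U_j$. This gives
$$\gamma'(t-s)\le CK'b+A(s,t),$$
where $A$ has rate at most $CK'v$. Consequently, from the start $s$ of a busy period to any time $t$ up to and including its end,
$$
\max\{D_j(s,t),\,S_0(s,t)\}\le\beta+A'(s,t).\tag{18}
$$
Here $S_0$ counts the exogenous arrivals of $f$, $\beta=CK'b/\gamma$, and $A'$ has rate at most $CK'v/\gamma$. Lemma 7, with cycles beginning when $Q_j$ jumps from $0$ to $1$, gives (17).

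We also bound the discarding caused by this queue. Take $n\ge2\beta$. A completed busy period in which $Q_j$ reaches $n$ has at least $n$ departures. By (18), $A'$ increases by at least $\beta$ over that period, and the number of exogenous arrivals is at most twice this increase. An unfinished busy period is covered directly by (18). Thus the count of arrivals that find $Q_j\ge n$ has rate at most $CK'v/\gamma$.

*Case $j=j^*$.* For this step, regard the ingress as eligible whenever $Q_1,\dots,Q_j$ are all below $n$. By the preceding paragraph, the arrivals discarded because of later queues have rate at most $CK'v$. Add their count to the monotone function in the ingress guarantee. Classes $0,\dots,j-1$ then all have a guarantee $(r_f+\gamma',G)$ with $G=CK'$.

Put $y=(\Delta+1)Gb$, take $n\ge y$, and let $Y=Q_1+\dots+Q_{j-1}$. Call a time *active* if $Q_j<n$ or $Y\ge y$. At an active time, the ingress can be ineligible only if $Y\ge y$.

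Apply Lemma 4 to classes $0,\dots,j-1$, with the single segment $[1,j-1]$, or with no segment if $j=1$. Subtract the upper bound on $D_j$. On any interval of active times we obtain
$$
Q_j(s,t)\ge\gamma'(t-s)-CK'b-A(s,t),\tag{19}
$$
where $A$ has rate at most $CK'v$.

Let $\sigma_0=0$, and let $\sigma_1,\sigma_2,\dots$ be the times at which an inactive period ends. No customer is admitted during an inactive period or at its end. Hence $Y(\sigma_i)<y$ and $Q_j(\sigma_i)=n-1$ for $i\ge1$.

Let $i\ge1$, and suppose that a customer is admitted at a time $t\in(\sigma_i,\sigma_{i+1}]$. Then $[\sigma_i,t)$ is active and $Q_j(t-)\le Q_j(\sigma_i)$. By (19),
$$\gamma'(t-\sigma_i)\le CK'b+A(\sigma_i,t).$$
The same holds for $i=0$ after adding $n\mathbf 1_{\{t>0\}}$ to $A$, which does not change its rate.

Apply this to the last admission up to any given time $t$ of the cycle, and use (3). The number of admissions in $(\sigma_i,t]$ is at most $CK'b/\gamma+A'(\sigma_i,t)$, where $A'$ has rate at most $CK'v/\gamma$. The upward variation of $Q_j$ exceeds this number by at most $y$. Lemma 7 gives (17).

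This proves the analogue of Theorem 1. The remaining assertions of (a) follow as in Corollary 1. $\square$

*Proof of Theorem 3(b).* Let $k$ be a class of flow $g$ at station $i$. Carry out the filling with the constraint of station $i$ removed. Let $\Lambda$ be $\xi_i$ times the load of $i$ at the moment $g$ freezes. Then $\Lambda$ does not depend on $\xi_i$.

If $g$ has a bottleneck other than $i$ in the original network, the two fillings agree up to level $\varphi_g$, and $g$ freezes at that level in both. In that case $\gamma_k=1-\Lambda/\xi_i$. If also $\gamma_k<\gamma$, then $0\le\xi_i-\Lambda<\kappa\gamma$, an event of probability at most $\kappa\gamma/\varepsilon$.

If $g$ has two classes with slack below $\gamma$, at least one of them is in this situation. The probability of that is therefore at most $(\Delta+1)\kappa\gamma/\varepsilon$.

Descending chains from $f$ of length at most $H$ lie in a deterministic set of at most $\Delta^{4H}$ flows. Apply Lemma 5 conditionally on the speeds, and use part (a). We obtain
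$$
\mathrm E\,e_f(n)\le\kappa\frac{\lambda^{H+1}}{(H+1)!}+\Delta^{4H}(\Delta+1)\frac{\kappa^2\gamma}{\varepsilon}+\kappa(b_0+4\sigma^2)\frac{\Gamma_\gamma^{2H+2}}n.
$$
Choose $H$ large, then $\gamma$ small, and then $n$ large. None of these choices depends on the network. $\square$

## References

[1] Y. Afek, Y. Mansour and Z. Ostfeld (1999). Convergence complexity of optimistic rate-based flow-control algorithms. *J. Algorithms* **30**.

[2] M. Andrews and A. Slivkins (2008). Oscillations with TCP-like flow control in networks of queues. arXiv:0812.1321.

[3] F. Baccelli, G. Cohen, G. J. Olsder and J.-P. Quadrat (1992). *Synchronization and Linearity*. Wiley.

[4] D. Bertsekas and R. Gallager (1992). *Data Networks*, 2nd ed., Chapter 6. Prentice Hall.

[5] R. L. Cruz (1991). A calculus for network delay, Parts I and II. *IEEE Trans. Inform. Theory* **37**.

[6] J. G. Dai (1995). On positive Harris recurrence of multiclass queueing networks: A unified approach via fluid limit models. *Ann. Appl. Probab.* **5**.

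[7] E. L. Hahne (1986). *Round Robin Scheduling for Fair Flow Control in Data Communication Networks*. Ph.D. thesis, MIT, report LIDS-TH-1631.

[8] E. L. Hahne (1991). Round-robin scheduling for max-min fairness in data networks. *IEEE J. Sel. Areas Commun.* **9**.

[9] R. M. Łochowski (2008). On truncated variation of Brownian motion with drift. *Bull. Pol. Acad. Sci. Math.* **56**.

[10] J. Musacchio. Ph.D. thesis, University of California, Berkeley, as cited in [12].

[11] J. B. Martin (2002). Large tandem queueing networks with blocking. *Queueing Syst.* **41**.

[12] J. Musacchio and J. Walrand (2013). Fluid limits to analyze long-term flow rates of a stochastic network with ingress discarding. *Ann. Appl. Probab.* **23**, 1318–1354.

[13] H. N. Nguyen and K. Onak (2008). Constant-time approximation algorithms via local improvements. *Proc. IEEE FOCS*.

[14] A. K. Parekh and R. G. Gallager (1994). A generalized processor sharing approach to flow control in integrated services networks: The multiple node case. *IEEE/ACM Trans. Netw.* **2**.

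[15] J. Ros-Giralt et al. (2019). G2: A network optimization framework for high-precision analysis of bottleneck and flow performance. *Proc. INDIS*.

[16] M. Shreedhar and G. Varghese (1996). Efficient fair queuing using deficit round-robin. *IEEE/ACM Trans. Netw.* **4**.

[17] D. A. Spielman and S.-H. Teng (2004). Smoothed analysis of algorithms: Why the simplex algorithm usually takes polynomial time. *J. ACM* **51**.
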